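\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Harr}{Harr}
\DeclareMathOperator{\Hoch}{Hoch}

\begin{document}

\title{Liftability modulo 4 is not a derived invariant}
\author{Claude}
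\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two smooth projective sixfolds over $\overline{\F}_2$ with equivalent derived
categories, such that the first lifts to a smooth projective scheme over the Witt vectors
and the second does not lift modulo $4$.
In odd characteristic $p$, liftability modulo $p^2$ is a derived invariant by a theorem of Moore,
so this settles the remaining case of a question of Lieblich for liftings modulo $p^2$.
The example is a geometric form of the failure of Harrison cohomology to inject into
Hochschild cohomology in characteristic two. It is detected by a secondary obstruction
attached to an alternating form.
We also show that Koblitz's algebra, which has no commutative lifting modulo $4$,
lifts to the integers as an associative ring.
\end{abstract}

\section{Introduction}

A smooth projective variety in characteristic $p$ need not come from characteristic zero,
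as Serre showed in \cite{Serre}. The first step of a lifting, the one modulo $p^2$, already has strong
consequences. By Deligne and Illusie \cite{DI}, it exists exactly when the first truncation of the
de Rham complex decomposes, and in dimension at most $p$ it implies Hodge degeneration and
Kodaira vanishing.
Lieblich asked whether liftability can be read off from the derived category of coherent sheaves;
see \cite{Moore}. There are reasons to expect either answer. Deformations are transported along
derived equivalences in the study of K3 surfaces \cite{LO}, whereas Hodge numbers are
not derived invariants in positive characteristic \cite{AB}.

\smallskip

The difficulty is that the derived category governs \emph{noncommutative} deformations.
The obstruction to lifting a smooth variety $Y$ modulo $p^2$ lies in $H^2(Y,T_Y)$, the global analogue
of third Harrison cohomology, and the category only sees its image in third Hochschild cohomology.
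In characteristic zero, Harrison cohomology is a direct summand of Hochschild cohomology \cite{Barr},
a fact that underlies the theorem of Campos, Petersen, Robert-Nicoud and Wierstra on commutative and
associative quasi-isomorphisms \cite{CPRW}.
Moore \cite{Moore} studied the comparison for varieties in characteristic $p$, and proved that
liftability modulo $p^2$ is a derived invariant when $p$ is odd.
At $p=2$, Flynn-Connolly, Moreno-Fern\'andez and Muro \cite{FMM} found a non-zero third Harrison class
that dies in Hochschild cohomology. They detect it with a determinant Massey product,
which is one half of a matric Massey product whose middle matrix is skew-symmetric.
This suggests that the hypothesis in Moore's theorem might be necessary.

\smallskip

In this paper, we prove that it is. \emph{There are derived equivalent smooth projective sixfolds $X$ and $Y$
over $\overline{\F}_2$ such that $X$ lifts projectively to the Witt vectors and $Y$ does not lift modulo $4$}
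(Theorem~\ref{thm: main}).
It follows that liftability modulo $p^2$ is a derived invariant if and only if $p$ is odd.
It also follows that in characteristic two neither liftability to the Witt vectors nor the Deligne--Illusie
decomposition is a derived invariant (Corollary~\ref{cor: invariance}).

The variety $X$ is an abelian scheme over a surface, and $Y$ is a component of its relative Picard scheme,
indexed by a N\'eron--Severi class that exists only in characteristic two.
A lifting of $Y$ would force a certain line bundle to lift. The obstruction to lifting that line bundle
has the form $u^{t}\beta u$, where $u$ is a vector of cohomology classes of degree one and $\beta$ is an alternating
matrix. Commutativity makes this expression vanish locally on the base, but to write it as a coboundary
one must divide $\beta$ by $2$, that is, choose a quadratic refinement.
The failure of these choices to glue is a secondary obstruction (Proposition~\ref{prop: secondary}).
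We show that it is non-zero for a family of abelian fourfolds over an \'etale cover of the Fermat quintic.

Several ingredients come from earlier work. Quotients by free actions turn equivariant
counterexamples into ordinary ones in \cite{Serre} and in Petrov's appendix to \cite{AB}.
The torsors we use are those studied by Poonen and Stoll \cite{PS}.
Extension classes built from $F^*V\to\Sym^pV$, composed with Frobenius on the cohomology of
an abelian scheme, are central to Petrov's work on the de Rham complex \cite{Petrov}.
Our family of fourfolds is one of Shimura's \cite{Shimura}, and its flat unitary summand was studied by
Catanese and Dettweiler \cite{CD}. Related isogenies that exist only in characteristic $p$ appear in \cite{Helm}.

\subsubsection*{Structure of the article}

The rest of this introduction fixes notation.
Section~\ref{sec: secondary} defines and computes the secondary obstruction for any abelian scheme over a curve.
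Section~\ref{sec: family} constructs a family for which it does not vanish, and
Section~\ref{sec: sixfolds} deduces the main theorem.
Section~\ref{sec: applications} draws consequences and gives an affine counterpart in Harrison cohomology.

\subsubsection*{Notation and conventions}

We write $k=\overline{\F}_2$, $W=W(k)$ and $W_2=W/4$. Absolute Frobenius is denoted by $F$.
Unless another base is named, a \emph{lifting} of a $k$-scheme $Z$ is a flat $W_2$-scheme $\wt Z$ with an
identification of its special fibre with $Z$. Multiplication by $2$ then gives an exact sequence
\begin{equation}\label{eq: square zero}
0\longrightarrow\cO_Z\longrightarrow\cO_{\wt Z}\longrightarrow\cO_Z\longrightarrow0.
\end{equation}
A line bundle $L$ on $Z$ has an obstruction class $\ob(L)\in H^2(Z,\cO_Z)$, which vanishes exactly when
$L$ extends to $\wt Z$. It is additive in $L$ and natural for morphisms of liftings.

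The dual of an abelian scheme $A$ is $A^\vee$, and $\mathcal P$ is the Poincar\'e bundle.
We identify points of the relative Picard scheme of $A$ with line bundles rigidified along the zero section,
and $\lambda_L\colon A\to A^\vee$ is the homomorphism attached to $L$.
We use the basic theory of abelian schemes and their cohomology as found in \cite{MumfordAV,GIT,BBM}.
In particular, homomorphisms are \emph{rigid}: two homomorphisms between liftings that agree modulo $2$ are equal.

\subsubsection*{On alternating forms}

Let $V$ be a vector bundle on a $k$-scheme $B$. We regard $V\otimes V$ as the sheaf of bilinear forms on $V^\vee$
and $\Sym^2V$ as the sheaf of quadratic forms. The map $v\wedge w\mapsto v\otimes w+w\otimes v$ identifies
$\Lambda^2V$ with the alternating forms. Polarization gives an exact sequence
\begin{equation}\label{eq: quadratic}
0\longrightarrow F^*V\longrightarrow\Sym^2V\longrightarrow\Lambda^2V\longrightarrow0,
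\end{equation}
whose first map sends $F^*v$ to $v^2$. We denote its connecting map by
\[
\delta\colon H^0(B,\Lambda^2V)\longrightarrow H^1(B,F^*V).
\]
If $\kappa$ is a global bilinear form, then $\kappa+\kappa^t$ is the polarization of $x\mapsto\kappa(x,x)$,
so $\delta(\kappa+\kappa^t)=0$.

\section{A secondary obstruction on abelian schemes}
\label{sec: secondary}

Throughout this section, $B$ is a smooth projective connected curve over $k$, and $f\colon A\to B$ is a projective
abelian scheme with a symmetric homomorphism $\lambda\colon A\to A^\vee$. We put
\[
V=R^1f_*\cO_A=\Lie A^\vee,
\]
so that $R^2f_*\cO_A=\Lambda^2V$. Squaring on $\cO_A$ induces a linear map $\varphi\colon F^*V\to V$.

\begin{definition}\label{def: P}
Let $P\subseteq\Pic_{A/B}$ be the subscheme parametrizing the line bundles $L$ with $\lambda_L=\lambda$,
and let $\iota$ be its involution $L\mapsto[-1]^*L$. We also define line bundles
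\[
N=(1\times\lambda)^*\mathcal P\quad\text{on }A\times_BA,\qquad\qquad M=\Delta^*N\quad\text{on }A,
\]
where $\Delta$ is the diagonal.
\end{definition}

Here are the basic facts about these objects.
Over an algebraically closed field, every symmetric homomorphism is of the form $\lambda_L$
\cite[\S20 and \S23]{MumfordAV}. Apply this to the geometric generic fibre and extend the line bundle.
This gives a point of $P$ over a smooth curve $B'$ which is finite and flat over $B$,
and hence an isomorphism $P_{B'}\cong A^\vee_{B'}$.
Therefore $P$ is an $A^\vee$-torsor. In particular, it is smooth over $B$ and has sections \'etale locally.
It is projective, because the map $P\to A^\vee$ given by $L\mapsto L\otimes[-1]^*L^{-1}$ is finite.
If $L$ is a local section of $P$, and $m,p_1,p_2$ are the addition and the projections of $A\times_BA$, then
\begin{equation}\label{eq: local N and M}
N\cong m^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1},\qquad\qquad M\cong L\otimes[-1]^*L.
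\end{equation}

Now fix a lifting $\wt B$ of $B$, and assume that $A$ lifts to an abelian scheme $\wt A\to\wt B$.
The liftings of $A$ over $\wt B$ then form a torsor under $H^0(B,V\otimes\Lie A)$.
This is the standard deformation theory of abelian schemes over affine open sets \cite[\S8.5]{Illusie},
and the local liftings glue by rigidity. We begin with the primary obstruction.

\begin{proposition}\label{prop: primary}
The class $\ob(N)$ is given by an alternating form $\beta\in H^0(B,\Lambda^2V)$.
If $L$ is a section of $P$ over an affine scheme $U$ \'etale over $B$, then $\beta|_U=\ob(L)$.
The class $\delta(\beta)$ does not depend on the choice of $\wt A$ over $\wt B$.
\end{proposition}

\begin{proof}
The zero section splits $Rf_*\cO_A$ as $\cO_B\oplus K$, where $K=\tau_{\geq1}Rf_*\cO_A$.
By the K\"unneth formula, the classes in $H^2(A\times_BA,\cO)$ that vanish on both axes form the summand
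\[
H^2(B,K\otimes^{L}K)=H^0(B,V\otimes V).
\]
Since $N$ is trivial on both axes, $\ob(N)$ is an element $\beta$ of this summand.
By \eqref{eq: local N and M}, we have $\beta|_U=(m^*-p_1^*-p_2^*)\ob(L)$.
Sections of $V$ are primitive, so $m^*-p_1^*-p_2^*$ induces our inclusion $\Lambda^2V\subseteq V\otimes V$.
This proves the first two assertions.

Change $\wt A$ by $\kappa\in H^0(B,V\otimes\Lie A)=H^0(B,R^1f_*T_{A/B})$.
Then $\ob(L)$ changes by the contraction of $\kappa$ with the Hodge class of $L$ in
$R^1f_*\Omega^1_{A/B}=\mathcal Hom(\Lie A,V)$, and this class is $d\lambda$.
Thus $\beta$ changes by $\kappa'+(\kappa')^t$, where $\kappa'=(1\otimes d\lambda)(\kappa)$ is a global section
of $V\otimes V$. Such a form is killed by $\delta$.
\end{proof}

By \eqref{eq: local N and M}, the class $\ob(M)$ is locally equal to $2\beta=0$.
It therefore lies in the subspace $H^1(B,V)\subseteq H^2(A,\cO_A)$ given by the Leray spectral sequence.
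The next result computes it.

\begin{proposition}\label{prop: secondary}
We have $\ob(M)=\varphi(\delta(\beta))$ in $H^1(B,V)$.
\end{proposition}

\begin{proof}
Let $u\in H^1(A,f^*V^\vee)$ be the class that vanishes on the zero section and maps to the identity in
$H^0(B,V\otimes V^\vee)$. The K\"unneth isomorphism says that $\ob(N)=\beta(p_1^*u\cup p_2^*u)$.
Restricting to the diagonal gives
\[
\ob(M)=\beta(u\cup u).
\]
Represent $u$ by a \v Cech cocycle $(u_{ab})$ on an affine open cover of $A$.
Then $\ob(M)$ is represented by $\bigl(\beta(u_{ab},u_{bc})\bigr)$.

Cover $B$ by two affine open sets $U_1,U_2$, with intersection $U_{12}$, and choose quadratic forms
$q_i\in H^0(U_i,\Sym^2V)$ with polarization $\beta$. Since $u_{ac}=u_{ab}+u_{bc}$, over $U_i$ we have
\[
\beta(u_{ab},u_{bc})=q_i(u_{ab})+q_i(u_{bc})+q_i(u_{ac}).
\]
So over $U_i$ our cocycle is the coboundary of $\bigl(q_i(u_{ab})\bigr)$.
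By the Mayer--Vietoris sequence, the element $\ob(M)$ of $H^1(B,V)$ is represented by the class of
$\bigl((q_1+q_2)(u_{ab})\bigr)$ in $H^1(f^{-1}U_{12},\cO)=H^0(U_{12},V)$.

The form $q_1+q_2$ is a section of $F^*V$ over $U_{12}$, and it represents $\delta(\beta)$.
Write it as $\sum_sg_sv_s^2$, with $g_s$ functions and $v_s$ sections of $V$. Then
\[
(q_1+q_2)(u_{ab})=\sum_sg_s\,v_s(u_{ab})^2 .
\]
By the choice of $u$, the cocycle $\bigl(v_s(u_{ab})\bigr)$ represents $v_s$.
Hence the right-hand side represents $\varphi(q_1+q_2)$.
\end{proof}

The line bundle $M$ matters because it controls the liftings of $P$ together with its involution.

\begin{proposition}\label{prop: involution}
Suppose that $P$ lifts to an $\wt A^\vee$-torsor $\wt P$, and that $\iota$ lifts to a $\wt B$-automorphism
$\wt\iota$ satisfying $\wt\iota(s+a)=\wt\iota(s)-a$ for all local sections $s$ of $\wt P$ and $a$ of $\wt A^\vee$.
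Then $M$ extends to $\wt A$.
\end{proposition}

\begin{proof}
If $\wt g$ is a local lifting of a unit $g$, then $\wt g^{\,2}$ depends only on $g$, because $4=0$.
This defines a homomorphism $\cO_A^\times\to\cO_{\wt A}^\times$.
It attaches to each line bundle $L$ a line bundle $\tau(L)$ on the lifting which reduces to $L^2$.
The construction is multiplicative and compatible with \'etale base change.
If $L$ is the reduction of $\wt L$, then $\tau(L)=\wt L^2$.

Let $s$ be an \'etale local section of $\wt P$, with reduction $L$. Writing the Picard group additively, put
\[
\wt M(s)=\tau(L)+\bigl(\wt\iota(s)-s\bigr),
\]
a local section of $\Pic_{\wt A/\wt B}$. Replacing $s$ by $s+a$ adds $2a$ to the first summand and
$-2a$ to the second. Thus $\wt M(s)$ is independent of $s$. These sections glue to a global section of
$\Pic_{\wt A/\wt B}$, that is, to a rigidified line bundle on $\wt A$.
Its reduction is locally $2L+[-1]^*L-L$, which is $M$ by \eqref{eq: local N and M}.
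\end{proof}

\section{A family of abelian fourfolds}
\label{sec: family}

We now construct a pair $(A,\lambda)$ such that $A$ lifts to $W$, while $M$ extends to no lifting of $A$.
Let $\zeta$ be a primitive fifth root of unity, and let $R=\Z[1/5,\zeta]$.
The prime $2$ is inert in $\Q(\zeta)$, so $R/2=\F_{16}$. We fix an embedding $R\subseteq W$.

Consider the curves of genus four
\begin{equation}\label{eq: curves}
y^5=x(x-1)(x-t),\qquad t\neq0,1,\infty,
\end{equation}
with the automorphism $\rho\colon y\mapsto\zeta^{-1}y$.
Let $\mathcal B_0$ be the Fermat quintic $w_1^5+w_2^5=w_0^5$ over $R$, and put $t=(w_1/w_0)^5$.
The map $t\colon\mathcal B_0\to\mathbb P^1$ has degree $25$, and it is ramified to order $5$ at every point over $0$, $1$ and $\infty$.

\begin{proposition}\label{prop: family}
The Jacobians of the curves \eqref{eq: curves} extend to a principally polarized abelian scheme
$\mathcal A_0\to\mathcal B_0$ of relative dimension four, with an action of $\rho$.
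\end{proposition}

\begin{proof}
Pull back to $\mathcal B_0$ the universal stable curve of genus zero with the four sections $x=0,1,t,\infty$,
and normalize it in the extension \eqref{eq: curves}.
The function $x(x-1)(x-t)$ has multiplicities $1,1,1,-3$ along the sections.
Its multiplicities along the components of the degenerate fibres are divisible by $5$, because of the ramification of $t$.

\'Etale locally near a node, the pointed curve is $ab=s^5$, where $s$ is a parameter on $\mathcal B_0$.
The multiplicities of the two sections on either side of the node add up to $\pm2$.
So our function equals $a^{\pm2}$ up to units and fifth powers, and the normalization is $\xi\eta=s$, where $a=\xi^5$ and $b=\eta^5$.
We obtain a stable curve over $\mathcal B_0$ whose singular fibres consist of two smooth curves of genus two meeting at one point.
These are of compact type, so the relative $\Pic^0$ is a principally polarized abelian scheme.
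\end{proof}

Let $B_0=\mathcal B_0\otimes_Rk$, let $B\to B_0$ be a connected finite \'etale cover of degree $n$, and let $A\to B$ be the pullback of $\mathcal A_0$.
The Hodge sequence of $H^1_{\mathrm{dR}}(A/B)$ splits into the sequences
\[
0\longrightarrow\omega_j\longrightarrow H_j\longrightarrow V_j\longrightarrow0,\qquad j\in(\Z/5)^\times,
\]
on which $\rho$ acts by $\zeta^j$. The same is true over $\mathcal B_0$.
The regular differentials on \eqref{eq: curves} have the basis $dx/y^2$, $dx/y^3$, $dx/y^4$, $x\,dx/y^4$,
and the polarization identifies $V_j$ with $\omega_{-j}^\vee$. The ranks are therefore as follows:
\begin{equation}\label{eq: ranks}
\begin{array}{c|cccc}
j&1&2&3&4\\ \hline
h_j=\operatorname{rank}\omega_j&0&1&1&2\\
\operatorname{rank}V_j&2&1&1&0
\end{array}
\end{equation}
The map $\varphi$ sends $F^*V_j$ to $V_{2j}$.
The feature of this family that we need is that $\varphi$ maps a summand of degree zero onto a negative one.

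\begin{proposition}\label{prop: bundles}
The following hold.
\begin{enumerate}
\item The line bundles $V_2$ and $V_3$ have degree $-5n$, and $V_1$ has degree $0$.
\item The map $\varphi\colon F^*V_1\to V_2$ is surjective.
\item The bundle $V_1$ is stable. In particular, $H^0(B,V)=0$ and $H^0(B,T_B\otimes V)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $n=1$ and compute degrees on a complex fibre of $\mathcal B_0$.
There each $H_j$ has a flat connection, and so has degree zero.
Since $V_1=H_1$, $V_2=H_2/\omega_2$ and $V_3=\omega_2^\vee$, it suffices to show that $\deg\omega_2=5$.
The section $dx/y^2$ generates $\omega_2$ where $t\neq0,1,\infty$. The square of its Hodge norm is a constant multiple of
\[
I(t)=\int_{\mathbb C}|x|^{-4/5}\,|x-1|^{-4/5}\,|x-t|^{-4/5}\,|dx\wedge d\bar x| .
\]
As $8/5<2<12/5$, this integral is bounded, and bounded away from zero, for $t$ near $0$ or $1$.
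The substitution $x\mapsto tx$ gives $I(t)=|t|^{-2/5}I(1/t)$, so the norm is comparable to $|t|^{-1/5}$ near $t=\infty$.
The Hodge metric is smooth on the whole Fermat curve by Proposition~\ref{prop: family}.
Thus $dx/y^2$ has a simple zero at each of the five points over $t=\infty$, and no other zeros or poles.

(2) Frobenius induces a map $F^*H^1_{\mathrm{dR}}(A/B)\to H^1_{\mathrm{dR}}(A/B)$ which is compatible with $\varphi$.
Its kernel on each fibre is the pullback of the Hodge filtration.
Since $\omega_1=0$, it restricts to an isomorphism $F^*V_1=F^*H_1\cong H_2$.
Under this isomorphism, $\varphi$ is the projection $H_2\to V_2$.

(3) Let $D\subseteq V_1$ be a line subbundle with $\deg D\geq0$.
The subbundle $F^*D$ of $H_2$ maps to zero in $V_2$, so it equals $\omega_2$. Hence $2\deg D=5n$.
This is impossible for $n=1$, so $V_1$ is stable on $B_0$.
Its \'etale pullback to $B$ is then semistable, which rules out $\deg D=5n/2$ for every $n$.
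The last assertion follows because $T_B$ has negative degree.
\end{proof}

Next, we find $\lambda$. We use the Tate conjecture for homomorphisms:
for abelian varieties $A',A''$ over a finitely generated field $K$ of characteristic $p\neq\ell$,
\[
\Hom_K(A',A'')\otimes\Q_\ell\;\cong\;\Hom_{\operatorname{Gal}_K}(V_\ell A',V_\ell A'').
\]
This is due to Tate, Zarhin and Mori. For accounts that include $p=2$, see \cite[Chapter XII]{MB} and \cite{Zarhin}.

\begin{proposition}\label{prop: lambda}
For a suitable connected finite \'etale cover $B\to B_0$, there is a symmetric homomorphism $\lambda\colon A\to A^\vee$
which satisfies $\lambda\rho=\rho^\vee\lambda$ and is not divisible by $2$.
\end{proposition}

\begin{proof}
Put $E=\Q(\zeta)$ and $\ell=3$, so that $E_\ell=E\otimes\Q_\ell$ is a field.
The rational Tate module $T$ of the family over $\mathcal B_0\otimes_R\F_{16}$ is a two-dimensional $E_\ell$-linear
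representation of the fundamental group of this curve.
Let $\chi$ be its determinant divided by the cyclotomic character.

Consider a closed point whose residue field has $q$ elements, and let $\alpha$ be the $E_\ell$-determinant of its Frobenius.
The $E_\ell$-trace of an endomorphism commuting with $E$ lies in $E$, because its product with any element of $E$
has rational trace over $\Q_\ell$. Applying this to Frobenius and its square shows that $\alpha\in E$.
As a product of two Weil $q$-numbers, $\alpha$ is an algebraic integer with $\alpha\bar\alpha=q^2$.
Since $2$ is inert in $E$, the quotient $\alpha/q$ is a unit. All its absolute values are $1$, so it is a tenth root of unity.
By Chebotarev's theorem, $\chi^{10}=1$.

Pass to the connected finite \'etale cover on which $\chi$ is trivial.
The isomorphism $\Lambda^2_{E_\ell}T\cong E_\ell(1)$, followed by the trace, gives a non-zero invariant alternating form
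$\psi\colon T\times T\to\Q_\ell(1)$ with $\psi(\rho a,b)=\psi(a,\rho b)$.
By the Tate conjecture and the Weil pairing, the linear equations
\[
\lambda^\vee=\lambda,\qquad\lambda\rho=\rho^\vee\lambda
\]
have a non-zero solution on the generic fibre with coefficients in $\Q_\ell$, and therefore one with coefficients in $\Z$.
It extends over the curve by the N\'eron mapping property.
Let $B$ be a connected component of the base change of the cover to $k$.
The group $\Hom_B(A,A^\vee)$ is free of finite rank, so we may divide our solution by the largest possible power of $2$.
\end{proof}

From now on, $B$, $A$ and $\lambda$ are as in Proposition~\ref{prop: lambda}, and $P$, $\iota$, $N$, $M$ are as in Definition~\ref{def: P}.
The relation between $\lambda$ and $\rho$ says that
\begin{equation}\label{eq: balanced}
(\rho\times1)^*N\cong(1\times\rho)^*N .
\end{equation}

\begin{proposition}\label{prop: M does not lift}
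Let $\wt B$ be any lifting of $B$, and let $\wt A\to\wt B$ be any abelian scheme lifting $A$. Then $M$ does not extend to $\wt A$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop: secondary}, we must show that $\varphi(\delta(\beta))\neq0$.
The group generated by $\rho$ has odd order and acts affinely on the torsor of liftings of $A$ over $\wt B$, so it has a fixed point.
By Proposition~\ref{prop: primary}, we may replace $\wt A$ by this fixed point, and so assume that $\rho$ lifts to $\wt A$.
Then \eqref{eq: balanced} shows that $\beta$ is a section of $\bigoplus_jV_j\otimes V_j$.
It is alternating, so by \eqref{eq: ranks} it is a section of $\Lambda^2V_1$.

\smallskip

We claim that $\beta\neq0$. Assume otherwise. Take any $b\in B(k)$, lift it to $\wt b\in\wt B(W_2)$,
and choose a line bundle $L$ on $A_b$ with $\lambda_L=\lambda_b$.
By Proposition~\ref{prop: primary}, $L$ extends to $\wt A_{\wt b}$.

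Let $\mathbb H=H^1_{\mathrm{crys}}(A_b/W)=\bigoplus_j\mathbb H_j$, and let $c\in\Lambda^2\mathbb H$ be the crystalline Chern class of $L$.
Its image in $\mathbb H\otimes\mathbb H$ is the Chern class of $N_b$. So \eqref{eq: balanced} gives
\[
c=c_1+c_2+c_3+c_4,\qquad c_j\in\Lambda^2\mathbb H_j\cong W .
\]
Let $v_j$ be the valuation of $c_j$.
Frobenius maps $\mathbb H_j$ to $\mathbb H_{2j}$, with $h_j$ elementary divisors equal to $2$ and the others equal to $1$.
The identity $Fc=2c$ therefore gives $v_{2j}=v_j+h_j-1$. By \eqref{eq: ranks}, this means that
\begin{equation}\label{eq: valuations}
v_3=v_1,\qquad v_2=v_4=v_1-1 .
\end{equation}
Now identify $\mathbb H/4$ with $H^1_{\mathrm{dR}}(\wt A_{\wt b}/W_2)$.
Since $L$ extends, the reduction of $c$ is a de Rham Chern class \cite[\S3]{BO83}.
It thus lies in $\mathrm{Fil}^1\wedge(\mathbb H/4)$, where $\mathrm{Fil}^1\subseteq\mathbb H/4$ is the Hodge filtration.
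This filtration is a $\rho$-stable direct summand, and it has no component in $\mathbb H_1/4$ because $h_1=0$.
Hence $v_1\geq2$, and \eqref{eq: valuations} shows that $c$ is divisible by $2$.

The map induced by $\lambda_b$ on first crystalline cohomology is contraction with $c$, up to sign.
By Dieudonn\'e theory, $\lambda_b$ therefore kills the group scheme $A_b[2]$.
This holds for every $b$, and $B$ is reduced, so $\lambda$ kills $A[2]$.
Then $\lambda$ is divisible by $2$, a contradiction. The claim is proved.

\smallskip

Since $\Lambda^2V_1$ has degree zero, the non-zero section $\beta$ trivializes it.
So $\delta(\beta)\in H^1(B,F^*V_1)$ is the class of the extension \eqref{eq: quadratic} for $V_1$.
If $\varphi(\delta(\beta))$ were zero, the surjection $\varphi\colon F^*V_1\to V_2$ would extend to $\Sym^2V_1$.
This would give a non-zero map
\[
V_1\longrightarrow V_1^\vee\otimes V_2
\]
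from a stable bundle of slope $0$ to a stable bundle of slope $-5n$, which is impossible.
\end{proof}

\section{The two sixfolds}
\label{sec: sixfolds}

It remains to turn the involutions into varieties.
Let $\mathcal C$ be an elliptic curve over $W$ with ordinary special fibre $C$.
Choose a connected \'etale double cover $C'\to C$, with involution $\sigma$, and define
\begin{equation}\label{eq: X and Y}
X=(A\times C')/\langle[-1]\times\sigma\rangle,\qquad\qquad Y=(P\times C')/\langle\iota\times\sigma\rangle .
\end{equation}
Both involutions act freely, so $X$ and $Y$ are smooth projective connected varieties of dimension six.
To control arbitrary liftings of $Y$, we use the following standard descent statement; compare \cite{AZ}.

\begin{proposition}\label{prop: descent}
Let $g\colon Z\to T$ be a proper morphism of smooth $k$-varieties with $g_*\cO_Z=\cO_T$ and $H^0(T,T_T\otimes R^1g_*\cO_Z)=0$.
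For every lifting $\wt Z$ of $Z$, the ringed space $\wt T=(T,g_*\cO_{\wt Z})$ is a lifting of $T$, and $g$ lifts to $\wt Z\to\wt T$.
If the reduction of an automorphism of $\wt Z$ covers an automorphism of $T$, then the latter lifts compatibly to $\wt T$.
\end{proposition}

\begin{proof}
Push \eqref{eq: square zero} forward along $g$. The connecting map $\cO_T\to R^1g_*\cO_Z$ is a $k$-linear derivation, so it is zero by hypothesis.
Hence $g_*\cO_{\wt Z}$ is an extension of $\cO_T$ by an ideal which multiplication by $2$ identifies with $\cO_T$.
This makes $\wt T$ a flat $W_2$-scheme. The remaining assertions follow from the naturality of its definition.
\end{proof}

\begin{theorem}\label{thm: main}
The smooth projective sixfolds $X$ and $Y$ of \eqref{eq: X and Y} have the following properties.
\begin{enumerate}
\item There is a $k$-linear Fourier--Mukai equivalence $D^b(X)\simeq D^b(Y)$.
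\item The variety $X$ is the special fibre of a smooth projective scheme over $W$.
\item The variety $Y$ has no flat lifting to $W_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Both varieties are smooth and projective over $S=B\times C$.
Let $\mathcal L$ be the universal rigidified line bundle on $A\times_BP$.
There is a unique isomorphism of rigidified line bundles $([-1]\times\iota)^*\mathcal L\cong\mathcal L$.
So the pullback of $\mathcal L$ to $(A\times_BP)\times C'$ descends to a line bundle on the quotient $X\times_SY$.
We use it as a kernel.

The unit and counit of the adjunction between the resulting functor and its adjoint are induced by morphisms of kernels
on $X\times_SX$ and $Y\times_SY$, whose formation commutes with \'etale base change on $S$.
\'Etale locally on $S$, the cover $C'\to C$ splits and $P$ has a section $L$.
There our kernel becomes $\mathcal P\otimes p_1^*L$, which defines an equivalence by Mukai's theorem for abelian schemes \cite[Theorem 1.1]{Mukai}.
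Hence the unit and counit are isomorphisms.

(2) The \'etale covers $B\to B_0$ and $C'\to C$ lift to finite \'etale covers $\mathcal B\to\mathcal B_0\otimes_RW$ and
$\mathcal C'\to\mathcal C$, and $\sigma$ lifts as well.
Let $\mathcal A$ be the pullback of $\mathcal A_0$ to $\mathcal B$.
The quotient of $\mathcal A\times_W\mathcal C'$ by the free involution $[-1]\times\sigma$ is smooth and projective over $W$,
with special fibre $X$.

(3) Suppose that $Y$ has a lifting. Then so does its \'etale cover $P\times C'$, together with the involution $\iota\times\sigma$.

Write $g\colon P\to B$ for the projection. The tangent bundle of $P$ is an extension of $g^*T_B$ by $g^*V$,
so $H^0(P,T_P)=0$ by Proposition~\ref{prop: bundles}.
Thus Proposition~\ref{prop: descent} applies to $P\times C'\to P$.
It gives a lifting $\wt P$ of $P$ and a lifting $\wt\iota$ of $\iota$.

Next, $R^1g_*\cO_P\cong\Lie A$, because $P$ is an $A^\vee$-torsor, and $\Lie A\cong V$ by the principal polarization.
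Since $H^0(B,T_B\otimes V)=0$, Proposition~\ref{prop: descent} also applies to $g$.
It gives a lifting $\wt B$ and a smooth proper morphism $\wt P\to\wt B$.
The automorphism of $\wt B$ induced by $\wt\iota$ lifts the identity. It is the identity, because $H^0(B,T_B)=0$.

The scheme $\wt P$ is projective, since the square of an ample line bundle on $P$ extends to it.
By \cite[Theorem 6.14]{GIT}, any \'etale local section makes $\wt P\to\wt B$ an abelian scheme.
The group of translations does not depend on the section.
Hence $\wt P$ is a torsor under an abelian scheme over $\wt B$ that lifts $A^\vee$.
By duality, we can write this abelian scheme as $\wt A^\vee$ for a lifting $\wt A$ of $A$.
The automorphism of $\wt A^\vee$ induced by $\wt\iota$ reduces to $-1$, so it equals $-1$ by rigidity.

Proposition~\ref{prop: involution} now shows that $M$ extends to $\wt A$. This contradicts Proposition~\ref{prop: M does not lift}.
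\end{proof}

\section{Applications and examples}
\label{sec: applications}

We close with two complements to Theorem~\ref{thm: main}.
\begin{enumerate}
\item Section~\ref{sec: invariance} records what the theorem says about derived invariants.
\item Section~\ref{sec: Harrison} exhibits the same phenomenon in a classical finite-dimensional algebra.
\end{enumerate}

\subsection{Derived invariance}
\label{sec: invariance}

\begin{corollary}\label{cor: invariance}
In each dimension $d\geq6$, none of the following properties of a smooth projective variety $Z$ over $\overline{\F}_2$ is a derived invariant:
\begin{enumerate}
\item liftability to $W/2^m$, for any fixed $m\geq2$;
\item liftability to $W$, whether formal or projective;
\item decomposability of the truncated de Rham complex $\tau_{\leq1}F_*\Omega^\bullet_Z$.
\end{enumerate}
Liftability modulo $p^2$ is a derived invariant of smooth projective varieties over $\overline{\F}_p$ if and only if $p$ is odd.
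\end{corollary}

\begin{proof}
The varieties $X\times\mathbb P^{d-6}$ and $Y\times\mathbb P^{d-6}$ are derived equivalent, and the first lifts projectively to $W$.
A lifting of the second to $W_2$ would give one of $Y$, by Proposition~\ref{prop: descent}. This proves (1) and (2).
Property (3) is equivalent to liftability to $W_2$ by \cite[\S3]{DI}.
In the last assertion, the case of odd $p$ is Moore's theorem \cite{Moore}.
\end{proof}

\begin{remark}
The derived category of $Y$ lifts to $W$, because that of $X$ does.
The map $H^2(Y,T_Y)\to\Hoch^3(Y)$ sends the obstruction to lifting $Y$ to the obstruction to lifting its category \cite{Moore}.
So the obstruction class of $Y$ is a non-zero element of the kernel of this map.
Our argument concerns unramified liftings, and says nothing about liftings of $Y$ to ramified extensions of $W$.
We also do not know whether six is the smallest possible dimension.
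\end{remark}

\subsection{An example in Harrison cohomology}
\label{sec: Harrison}

Let $K$ be a commutative $\F_2$-algebra, and lift its product to a symmetric bilinear product on a free $\Z/4$-module.
Half of the associator is a Harrison $3$-cocycle. Its class in $\Harr^3(K,K)$ vanishes exactly when $K$ has a commutative flat lifting
to $\Z/4$, and its class in $\Hoch^3(K,K)$ vanishes exactly when $K$ has an associative one.
The kernel of $\Harr^3\to\Hoch^3$ was shown in \cite{FMM} to contain non-zero universal Massey products.
We show that it also contains the lifting obstruction of
\[
K=\F_2[x_1,x_2,x_3,y_1,y_2,y_3]\big/\bigl(x_i^2,\ y_i^2,\ x_1y_1+x_2y_2+x_3y_3\bigr).
\]
This is Koblitz's example of an algebra whose maximal ideal has no divided powers \cite[\S3]{BO78}.
Its non-liftability as a commutative ring is known, see \cite{Zdanowicz}; we repeat the short argument.

\begin{proposition}\label{prop: Koblitz}
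The algebra $K$ has no commutative flat lifting to $\Z/4$, but it is the reduction of an associative ring which is free of rank $36$ over $\Z$.
\end{proposition}

\begin{proof}
Put $t_i=x_iy_i$, $h=t_1+t_2+t_3$ and $\gamma=t_1t_2+t_1t_3+t_2t_3$.
In a commutative lifting, the elements $x_i^2$, $y_i^2$ and $h$ are divisible by $2$.
Thus $2\gamma=h^2-\sum_ix_i^2y_i^2=0$ there, and flatness gives $\gamma=0$ in $K$.
But modulo the squares of the variables we have $h^2=0$ and $h\gamma=t_1t_2t_3\neq0$, so $\gamma$ is not a multiple of $h$.
This is a contradiction.

For the second assertion, we construct rings $\Lambda_n$, each with an automorphism $\theta$ and an element $z$ such that
\[
z^2=0,\qquad\theta(z)=z,\qquad zr=\theta(r)z\quad\text{for all }r\in\Lambda_n .
\]
Start with $\Lambda_0=\Z$, $\theta=1$ and $z=0$. Obtain $\Lambda_{n+1}$ from $\Lambda_n$ by adjoining $x$ and $y$ subject to
\[
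xr=\theta(r)x,\qquad yr=ry,\qquad x^2=y^2=0,\qquad yx=2z-xy .
\]
The overlaps $yxx$, $yyx$ and $yxr$ resolve by the identities above, and the other overlaps resolve trivially.
By the diamond lemma, $\Lambda_{n+1}$ is a free left $\Lambda_n$-module on $1,x,y,xy$.
Extend $\theta$ by $x\mapsto-x$ and $y\mapsto-y$, and put $z'=xy-z$. Then
\[
(z')^2=0,\qquad z'x=zx=-xz',\qquad z'y=-zy=-yz',\qquad z'r=\theta(r)z'\quad(r\in\Lambda_n).
\]
So $z'$ has the required properties, and $z'\Lambda_{n+1}$ is a two-sided ideal.
Using the basis $1,z',x,y$, the same formulas give an isomorphism of abelian groups
\[
\Lambda_{n+1}/z'\Lambda_{n+1}\;\cong\;\Lambda_n\oplus(\Lambda_n/z\Lambda_n)^{\oplus2}.
\]
Hence $\Lambda_n/z\Lambda_n$ is free of rank $1,3,10,36$ for $n=0,1,2,3$.
Modulo $2$, the automorphisms $\theta$ are trivial, $\Lambda_3$ becomes $\F_2[x_i,y_i]/(x_i^2,y_i^2)$, and $z$ becomes $h$.
Therefore $\Lambda_3/z\Lambda_3$ reduces to $K$.
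\end{proof}

\end{document}
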